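\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\DeclareMathOperator{\Spec}{Spec}
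\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divv}{div}
\newcommand{\red}{\mathrm{red}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Degree sets and the special fibers of arbitrary regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular scheme, proper and flat of positive relative dimension over a Henselian discrete valuation ring. We give a formula for the set of degrees of closed points on the generic fiber that involves only the reduced special fiber and the multiplicities of its components. Creutz and Viray obtained such a formula when the special fiber has strict normal crossings and the residue field is perfect. We need neither hypothesis, and we use no resolution of singularities.

For perfect residue fields the formula says that the degrees are detected by smooth points and by jets of the special fiber that fail to lift. Over a local field we also measure how many points there are over the totally ramified extensions of a given degree, by an identity that extends Serre's mass formula.
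\end{abstract}

\maketitle

\section{Introduction}

For a scheme $W$ of finite type over a field $F$, the \defi{degree set} $\calD(W/F)$ consists of the integers $\deg_F(P)=[\kk(P):F]$ with $P$ a closed point of $W$. Its greatest common divisor is the \defi{index}. Suppose that $F$ is the fraction field of a Henselian discrete valuation ring and that $W$ has a proper regular model. Gabber, Liu and Lorenzini \cite[Theorem 8.2]{GLL} expressed the index in terms of the special fiber, settling a conjecture of Clark \cite[Conjecture 16]{Clark}. Their theorem puts no condition on the singularities of that fiber or on the residue field. Creutz and Viray \cite[Theorem 1.1]{CV} passed from the index to the whole degree set, at the cost of two hypotheses: the special fiber must have strict normal crossings, and the residue field must be perfect. The purpose of this paper is to remove both.

The following notation is in force throughout. Let $R$ be a Henselian discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. We do not assume that $R$ is excellent, and $k$ is arbitrary unless we say otherwise. Let $X$ be a regular integral scheme, proper and flat over $R$, whose generic fiber $X_\eta$ has dimension $d\ge1$. Write the special fiber as $X_s=\sum_i m_iE_i$ with the $E_i$ integral. Every closed point of $X_\eta$ reduces to a closed point of $X_s$. Let $\calD(x)$ be the set of degrees of those that reduce to $x$, so that
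\[
 \calD(X_\eta/K)=\bigcup_{x\in X_s}\calD(x).
\]
All such unions run over closed points, and $\NN=\Z_{>0}$.

Let $Y$ be a $k$-scheme of finite type and pure dimension $d$, and let $x\in Y$ be a closed point. A \defi{slice of $Y$ at $x$} is a closed subscheme $Z\subset\A^N_Y$, for some $N\ge0$, supported at one closed point $z$ above $x$, such that
\begin{itemize}
\item the maximal ideal of $\calO(Z)$ is principal, and
\item the ideal of $Z$ in $\calO_{\A^N_Y,z}$ is generated by $d+N$ elements.
\end{itemize}
In other words, $Z$ is a curvilinear fat point cut out by a system of parameters. For any finite $k$-scheme $Z$ we put $\deg_k(Z)=\dim_k\calO(Z)$.

\begin{thm}\label{thm:main}
Let $X$ be as above and let $Y=(X_s)_{\red}$. For every closed point $x\in X_s$,
\begin{align*}
 \calD(x)&=\bigl\{\deg_k(Z) : Z\text{ a slice of }X_s\text{ at }x\bigr\}\\
 &=\Bigl\{\sum_i m_i\deg_k(Z\times_YE_i) : Z\text{ a slice of }Y\text{ at }x\Bigr\}.
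\end{align*}
In particular, $\calD(X_\eta/K)$ is the set of degrees of the slices of $X_s$.
\end{thm}

Neither formula refers to $R$, so degree sets can be compared across different base rings, even of different characteristics.

\begin{cor}\label{cor:compare}
Let $X/R$ and $X'/R'$ be as above, with the same residue field $k$. If there is a $k$-isomorphism $(X_s)_{\red}\simeq(X'_s)_{\red}$ preserving the multiplicities of the components, then $\calD(X_\eta/K)=\calD(X'_\eta/K')$.
\end{cor}

We also recover the formula of Creutz and Viray, now over every residue field. Let $\calN(x)$ be the set of sums $\sum_{i:\,x\in E_i}a_im_i$ with all $a_i\ge1$, as in \cite[Lemma 2.3]{CV}.

\begin{cor}\label{cor:snc}
If $X_s$ has strict normal crossings at $x$, then $\calD(x)=\deg_k(x)\calN(x)$.
\end{cor}

The regularity of $X$ cannot be weakened to normality, even if one is given a thickening of $X_s$ of any fixed order (Example~\ref{ex:conics}). The Henselian hypothesis is needed by \cite[Example 3.5]{CV}.

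Two earlier results go beyond normal crossings. For perfect $k$, \cite[Proposition 3.1]{CV} gives an upper bound for $\calD(x)$ in terms of all sequences of point blow ups of $X$ above $x$, with equality if $k$ is infinite. That description involves the total space $X$, and for finite $k$ the bound can be strict (Example~\ref{ex:finite}). For curves with $k$ algebraically closed, Schrettner \cite{Sch} shows that the special fiber of any regular model determines the type of the minimal normal crossings model. Combined with \cite{CV}, this shows in that case that the special fiber determines the degree set. Degree sets of superelliptic curves are studied in \cite{GW}.

Our proof does not modify $X$ by blow ups. Following the proof of \cite[Theorem 2.3]{GLL}, we place a horizontal curve in $\A^N_X$ as a complete intersection. The main point is that the intersections of regular horizontal curves with the special fiber can be recognized inside the special fiber: they are exactly the slices.

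\subsection{Application to perfect residue fields}

When $k$ is perfect, slices can be replaced by jets.

\begin{thm}\label{thm:jets}
Assume that $k$ is perfect. A positive integer $n$ lies in $\calD(X_\eta/K)$ if and only if one of the following holds:
\begin{enumerate}
\item $n$ is a multiple of the degree of a smooth closed point of $X_s$;
\item $n=e[k':k]$ for a finite extension $k'/k$ and an integer $e\ge1$ such that the map
\[
 X_s\bigl(k'[t]/(t^{e+1})\bigr)\to X_s\bigl(k'[t]/(t^{e})\bigr)
\]
is not surjective.
\end{enumerate}
\end{thm}

In equal characteristic zero, a link between jets and points over ramified extensions is familiar from the theory of motivic zeta functions; see Nicaise and Sebag \cite{NS}. Theorem~\ref{thm:jets} holds in mixed characteristic too, and it includes wild ramification.

For finite $k$ the criterion is a point count. Put $J_e(Q)=\#X_s(\F_Q[t]/(t^e))$.

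\begin{cor}\label{cor:count}
If $k=\F_q$, then
\[
 \calD(X_\eta/K)=\bigl\{e\ell : e,\ell\in\NN,\ J_{e+1}(q^\ell)<q^{\ell(d+1)}J_e(q^\ell)\bigr\}.
\]
\end{cor}

The difference between the two sides of this inequality has a meaning on the generic fiber. Suppose that $K$ is a local field and $X_\eta$ is smooth. For a finite extension $L/K$, the relative canonical sheaf $\omega_{X/R}$ defines a measure $\mu_L$ on $X(L)$, recalled in Section~\ref{sec:mass}. If $L/K$ is separable and totally ramified of degree $e$, let $c(L)$ be the valuation of its discriminant minus $e-1$.

\begin{thm}\label{thm:mass}
Assume that $R$ is complete, $k=\F_q$ and $X_\eta$ is smooth. For every $e\ge1$,
\[
 \sum_L\frac{\mu_L(X(L))}{q^{c(L)}\,\#\Aut(L/K)}
 =\frac{q^{d+1}J_e(q)-J_{e+1}(q)}{(q-1)\,q^{(e+1)d}},
\]
where $L$ runs over the isomorphism classes of separable totally ramified extensions of $K$ of degree $e$.
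\end{thm}

For $X=\PP^d_R$ this is Serre's mass formula \cite{Serre}, and the proof builds on Serre's integration over Eisenstein polynomials.

A normal crossings model gives more than a criterion for each integer. If $k$ is algebraically closed, it shows that the degree set is cofinite in a finite union of sets $\delta\NN$. We show that the formula of \cite{CV} can be applied to log resolutions \emph{over $k$} of local equations of $X_s$, so that no resolution over $R$ is needed (Corollary~\ref{cor:res}). With no resolution at all, we obtain the finiteness statement up to powers of the characteristic.

\begin{thm}\label{thm:periodic}
Assume that $k$ is algebraically closed of characteristic $p>0$. There are positive integers $\delta_1,\dots,\delta_l$ such that
\begin{enumerate}
\item $\calD(X_\eta/K)$ contains all but finitely many multiples of each $\delta_j$, and
\item every element of $\calD(X_\eta/K)$ is divisible by the prime-to-$p$ part of some $\delta_j$.
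\end{enumerate}
Consequently, for some $a\ge0$, the set $\calD(X_\eta/K)\cap p^a\NN$ is cofinite in a finite union of sets of the form $\delta\NN$.
\end{thm}

We have not been able to prove unconditionally that one can take $a=0$.

\section{The Proof of Theorem~\ref{thm:main}}

Fix a closed point $x\in X_s$. The ring $\calO_{X,x}$ is regular of dimension $d+1$, hence factorial. Let $h_i$ be a local equation for $E_i$ at $x$, so that $\pi$ is a unit times $\prod_ih_i^{m_i}$.

For a closed point $P\in X_\eta$, let $R_P$ be the integral closure of $R$ in $\kk(P)$. As $R$ is Henselian, $R_P$ is a discrete valuation ring. By properness $P$ extends to a morphism $\Spec R_P\to X$, which sends the closed point to the reduction of $P$. The integer $\dim_k(R_P/\pi R_P)$ is the product of the ramification index and the residue degree. It divides $\deg_K(P)$ by Ostrowski's lemma, and it equals $\deg_K(P)$ when $R_P$ is finite over $R$.

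\subsection{Curvilinear ideals in a regular local ring}

\begin{lemma}\label{lem:key}
Let $(A,\mm)$ be a regular local ring of dimension $r+1$, and let $I$ be an $\mm$-primary ideal such that the maximal ideal of $A/I$ is principal. Then $I=(y_1,\dots,y_r,\tau^c)$ for a regular system of parameters $y_1,\dots,y_r,\tau$, where $c$ is the length of $A/I$. For $h\in I$ the following are equivalent.
\begin{enumerate}
\item The ideal $I/(h)$ of $A/(h)$ is generated by $r$ elements.
\item $h\notin\mm I$.
\item $I=(y'_1,\dots,y'_r,h)$, where $y'_1,\dots,y'_r$ is part of a regular system of parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $I$ in $\mm/\mm^2$ has codimension at most $1$. Choose $y_1,\dots,y_r\in I$ with independent images, and complete them to a regular system of parameters by an element $\tau$. Then $A/(y_1,\dots,y_r)$ is a discrete valuation ring with uniformizer $\tau$, which gives the first assertion.

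An $\mm$-primary ideal needs at least $r+1$ generators, so $I/\mm I$ has dimension exactly $r+1$. Hence (1) and (2) are equivalent by Nakayama's lemma. Clearly (3) implies (1).

Assume (2), and write $h=\sum_i a_iy_i+b\tau^c$. If $b$ is a unit, then (3) holds with $y_i'=y_i$. Otherwise some $a_i$ is a unit, say $a_1$. Put $y_1'=y_1-\tau^c$ and $y_i'=y_i$ for $i>1$. Then $y_1',\dots,y_r',\tau$ is a regular system of parameters, $I=(y_1',\dots,y_r',\tau^c)$, and $h=\sum_i a_iy_i'+(b+a_1)\tau^c$. Since $b+a_1$ is a unit, (3) follows.
\end{proof}

\subsection{From regular curves to closed points}

\begin{defn}
Let $z$ be a closed point of $\A^N_X$ above $x$, let $A=\calO_{\A^N_X,z}$ and let $r=d+N=\dim A-1$. A \defi{regular germ at $x$} is a quotient $V=A/(y_1,\dots,y_r)$, where the $y_i$ are part of a regular system of parameters and $\pi\ne0$ in $V$. It is a discrete valuation ring, and its \defi{degree} is $\dim_k(V/\pi V)$.
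\end{defn}

The degrees of regular germs at $x$ are closed under taking multiples. Indeed, let $y_1,\dots,y_r,\tau$ be a regular system of parameters of $A$, and let $m\ge1$. Then $y_1,\dots,y_r,\tau-T^m,T$ is a regular system of parameters of $A[T]_{(\mm,T)}$. So $V[T]/(T^m-\tau)$ is a regular germ, and its degree is $m$ times that of $V$.

The fraction field of a regular germ may be larger than the residue field of its image in $X_\eta$. The next lemma corrects this by a perturbation. It replaces the appeal to large fields in \cite[Lemma 2.4]{CV}, and it does not require $X_\eta$ to be smooth.

\begin{lemma}\label{lem:perturb}
Let $V$ be a regular germ at $x$. There is a closed point $P\in X_\eta$ reducing to $x$ such that $R_P$ is finite over $R$ and $R_P/\pi R_P\simeq V/\pi V$ as $\calO_{X,x}$-algebras. In particular, $\deg_K(P)$ is the degree of $V$.
\end{lemma}

\begin{proof}
Let $U\subset X$ be an affine neighborhood of $x$, and embed $\A^N_U$ as a closed subscheme of $\A^M_R$, with coordinates $w_1,\dots,w_M$. After multiplying by units of $A$ we may assume that the $y_i$ are functions on $\A^N_U$. For $c=(c_{ij})\in R^{r(M+1)}$, let $C_c\subset\A^N_U$ be the zero scheme of the functions
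\[
 y_i^c=y_i+\pi^2\Bigl(c_{i0}+\sum_{j=1}^Mc_{ij}w_j\Bigr),\qquad 1\le i\le r.
\]
Since $\pi^2\in\mm^2$, the ring $V_c=\calO_{C_c,z}$ is again a regular germ, and $V_c/\pi V_c=V/\pi V$. So $C_c$ is quasi-finite over $R$ at $z$. Because $R$ is Henselian, $\Spec V_c$ is open and closed in $C_c$ and finite over $R$ \cite[18.5.11]{EGA}. Thus $V_c$ is the integral closure of $R$ in its fraction field $L_c$. It suffices to find $c$ such that $\Spec L_c\to U_K$ is a closed immersion, for then its image is the required point $P$.

Consider the closed subschemes $\xi\subset\A^N_{U_{\overline K}}$ of length $2$ that lie in a fiber of the projection to $U_{\overline K}$. Such a $\xi$ is a pair of points in a fiber, or a point with a tangent direction along the fiber. So these subschemes are parametrized by a $\overline K$-scheme of finite type and dimension at most $d+2N$.

For each $\xi$, the functions $1,w_1,\dots,w_M$ span $\calO(\xi)$. Hence the condition that all $y_i^c$ vanish on $\xi$ defines an affine subspace of codimension $2r$ in the space $\overline K^{\,r(M+1)}$ of parameters $c$. The union of these subspaces therefore lies in a closed subset of codimension at least
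\[
 2r-(d+2N)=d\ge1.
\]
As $R$ is infinite, we can choose $c\in R^{r(M+1)}$ outside this subset.

For this $c$, the fibers of the finite morphism $\Spec(L_c\otimes_K\overline K)\to U_{\overline K}$ contain no subscheme of length $2$, so they have length at most $1$. The morphism is then a closed immersion by Nakayama's lemma, and so is $\Spec L_c\to U_K$.
\end{proof}

\subsection{Slices}

In this subsection $Y$ is either $X_s$ or $(X_s)_{\red}$. It is defined in $X$ near $x$ by $h=\pi$ or by $h=\prod_ih_i$, respectively. For a slice $Z$ of $Y$ put
\[
 w(Z)=\sum_im_i\deg_k(Z\times_YE_i).
\]
Let $V$ be a regular germ at $x$, or the ring $R_P$ of a point reducing to $x$. Let $v$ be its valuation and $k'$ its residue field. Since each $h_i$ divides $h$, the scheme $Z=\Spec(V/hV)$ satisfies
\begin{equation}\label{eq:w}
 \sum_im_i\deg_k(Z\times_YE_i)=[k':k]\sum_im_iv(h_i)=\dim_k(V/\pi V).
\end{equation}

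\begin{prop}\label{prop:slices}\hfill
\begin{enumerate}
\item Every slice of $Y$ at $x$ has the form $\Spec(V/hV)$ for a regular germ $V$ at $x$.
\item If the closed point $P\in X_\eta$ reduces to $x$, then $\Spec(R_P/hR_P)$ is isomorphic over $Y$ to a slice of $Y$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Z\subset\A^N_Y$ be a slice supported at $z$, and let $I$ be its ideal in $A=\calO_{\A^N_X,z}$. By definition, condition (1) of Lemma~\ref{lem:key} holds with $r=d+N$. So $I=(y_1,\dots,y_r,h)$, with the $y_i$ part of a regular system of parameters. Put $V=A/(y_1,\dots,y_r)$. Then $V/hV=\calO(Z)$ has finite length, so $h\neq0$ in $V$. Since $\pi$ divides a power of $h$, also $\pi\ne0$ in $V$.

(2) The ring $B=R_P/hR_P$ is a finite local $k$-algebra with principal maximal ideal. Choose $b_1,\dots,b_N\in R_P$ whose images generate $B$ over $k$. They define a morphism $\Spec R_P\to\A^N_X$ that restricts to a closed immersion $\Spec B\to\A^N_Y$. Let $z$ be its support, let $\phi\colon A=\calO_{\A^N_X,z}\to R_P$ be the resulting local homomorphism, and let $I$ be the kernel of $A\to B$.

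The elements of $\phi(I)$ have valuation at least $v(h)$. Hence those of $\phi(\mm I)$ have valuation greater than $v(h)$, and so $h\notin\mm I$. By Lemma~\ref{lem:key}, $\Spec B$ is a slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the set of degrees of regular germs at $x$. By Proposition~\ref{prop:slices}(1) and \eqref{eq:w}, $w(Z)\in\Gamma$ for every slice $Z$ of $Y$ at $x$. Conversely, Lemma~\ref{lem:perturb}, Proposition~\ref{prop:slices}(2) and \eqref{eq:w} show that every element of $\Gamma$ has this form. When $Y=X_s$ we have $w(Z)=\deg_k(Z)$, by Proposition~\ref{prop:slices}(1) and \eqref{eq:w}. So both sets in the theorem are equal to $\Gamma$.

Lemma~\ref{lem:perturb} gives $\Gamma\subset\calD(x)$. If $P$ reduces to $x$, then $\dim_k(R_P/\pi R_P)\in\Gamma$ by Proposition~\ref{prop:slices}(2) and \eqref{eq:w}. This integer divides $\deg_K(P)$, and $\Gamma$ is closed under taking multiples. Hence $\calD(x)\subset\Gamma$.
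\end{proof}

Corollary~\ref{cor:compare} follows at once from the second formula in the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:snc}]
We have just seen that $\calD(x)=\Gamma$. By \eqref{eq:w}, the degree of a regular germ at $x$ is $\deg_k(x)\sum_im_i[k':\kk(x)]v(h_i)$, which lies in $\deg_k(x)\calN(x)$.

For the converse, number the components through $x$ as $E_1,\dots,E_l$, and extend $h_1,\dots,h_l$ to a regular system of parameters $u_1,\dots,u_{d+1}$ of $\calO_{X,x}$. Given $a_1,\dots,a_{d+1}\ge1$, the elements $u_i-T^{a_i}$ of $\calO_{X,x}[T]_{(\mm_x,T)}$ define a regular germ with uniformizer $T$ and residue field $\kk(x)$. Its degree is $\deg_k(x)\sum_{i\le l}a_im_i$.
\end{proof}

\section{When the residue field is perfect}

In this section $k$ is perfect. A closed point $x\in X_s$ is then singular on $X_s$ if and only if $\pi\in\mm_x^2$. For a finite extension $k'/k$ write $B_e=k'[t]/(t^e)$. A \defi{jet} is a $k$-morphism $\Spec B_e\to X_s$. It is \defi{obstructed} if it does not extend to $\Spec B_{e+1}$.

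A finite local $k$-algebra has a unique coefficient field containing $k$. So if its maximal ideal is principal, it is isomorphic to some $B_e$. Every slice of $X_s$ thus comes from a jet, and every jet lifts to a closed immersion into some $\A^N_{X_s}$.

\subsection{Obstructed jets}

\begin{lemma}\label{lem:obstructed}
Let $j\colon\Spec B_e\to X_s$ be a jet centered at a singular point $x$, and let $Z\subset\A^N_{X_s}$ be the image of a closed immersion lifting $j$. Then $Z$ is a slice if and only if $j$ is obstructed.
\end{lemma}

\begin{proof}
Let $(A,\mm)$ be the local ring of $\A^N_X$ at the support of $Z$, and let $I$ be the kernel of $A\to B_e$. We have $\pi\in I\cap\mm^2$. By Lemma~\ref{lem:key}, we must show that $j$ extends if and only if $\pi\in\mm I$. Both hold if $e=1$, so let $e\ge2$. Then $I=(y_1,\dots,y_r,\tau^e)$ as in Lemma~\ref{lem:key}, and we may take $\tau$ to be a lift of $t$.

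Suppose that $\pi\in\mm I$. Then $\pi$ lies in $I'=(y_1,\dots,y_r,\tau^{e+1})$, so $A/I'$ is a $k$-algebra. Its coefficient field and the element $\tau$ identify it with $B_{e+1}$, compatibly with the maps to $B_e$. Thus $j$ extends.

Suppose that $j$ extends. Lifting the images of the coordinates of $\A^N$ to $B_{e+1}$, we obtain a homomorphism $\phi\colon A\to B_{e+1}$ that lifts $A\to B_e$ and kills $\pi$. Since $\phi(I)\subset(t^e)$, we have $\phi(\mm I)=0$. Write $\pi=\sum_ia_iy_i+b\tau^e$. As $\pi\in\mm^2$ and $e\ge2$, all the $a_i$ lie in $\mm$. Hence $0=\phi(\pi)=\phi(b)t^e$. This forces $b\in\mm$, and so $\pi\in\mm I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
If $x$ is a smooth point of $X_s$, then no jet centered at $x$ is obstructed, and $\calD(x)=\deg_k(x)\NN$ by Corollary~\ref{cor:snc}. If $x$ is singular, Theorem~\ref{thm:main} and Lemma~\ref{lem:obstructed} show that $\calD(x)$ is the set of degrees $e[k':k]$ of the obstructed jets centered at $x$.
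\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $k'=\F_Q$. The extensions of an unobstructed jet form a torsor under the tangent space of $X_s$ at its center. This space has dimension $d$ at a smooth point and $d+1$ at a singular point. Therefore
\begin{equation}\label{eq:count}
\begin{split}
 Q^{d+1}J_e(Q)-J_{e+1}(Q)={}&Q^{d+1}\,\#\{\text{obstructed jets in }X_s(B_e)\}\\
 &+(Q-1)Q^{ed}\,\#X_s^{\mathrm{sm}}(\F_Q).
\end{split}
\end{equation}
The left side is positive exactly when one of the two sets on the right is nonempty. Now apply Theorem~\ref{thm:jets}.
\end{proof}

\subsection{Reduction to equal characteristic}

\begin{lemma}\label{lem:hyp}
Every closed point $x\in X_s$ has a neighborhood in $X$ that is the zero scheme of one function $F$ on a smooth $R$-scheme $\calW$ of relative dimension $d+1$.
\end{lemma}

\begin{proof}
Embed an affine neighborhood of $x$ in $\A^M_R$ with $M\ge d+1$. The cotangent space of $X_s$ at $x$ has dimension at most $d+1$. So the ideal of $X$ contains $M-d-1$ elements that are independent in the cotangent space of $\A^M_k$ at $x$. Since $\kk(x)/k$ is separable, they define near $x$ a smooth $R$-scheme $\calW$ of relative dimension $d+1$. The regular local rings $\calO_{\calW,x}$ and $\calO_{X,x}$ have dimensions $d+2$ and $d+1$, so the kernel of the surjection between them is principal.
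\end{proof}

Reducing modulo $\pi$, we see that $X_s$ is covered by finitely many open subschemes $U$ of the form $\{f=0\}\subset W$. Here $W$ is a smooth integral affine $k$-variety of dimension $d+1$ and $f$ is a nonzero function on $W$.

\begin{prop}\label{prop:arcs}
With this notation, for each closed point $x\in U$,
\[
 \calD(x)=\bigl\{[k':k]\ord_tf(\gamma)\bigr\},
\]
where $k'$ runs over the finite extensions of $k$, and $\gamma\in W(k'[[t]])$ runs over the arcs centered at $x$ with $f(\gamma)\ne0$.
\end{prop}

\begin{proof}
If $x$ is smooth on $U$, then $f$ is a regular parameter at $x$, and both sides equal $\deg_k(x)\NN$. Suppose that $x$ is singular. As $W$ is smooth, the jets $\Spec B_e\to U$ centered at $x$ are the truncations of the arcs $\gamma$ centered at $x$ with $\ord_tf(\gamma)\ge e$. Since $df$ vanishes at $x$, the class of $f(\gamma)$ modulo $t^{e+1}$ depends only on $\gamma$ modulo $t^e$. So the jet is obstructed if and only if $\ord_tf(\gamma)=e$. We conclude by Theorem~\ref{thm:main} and Lemma~\ref{lem:obstructed}.
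\end{proof}

\begin{cor}\label{cor:res}
Suppose that $W'\to W$ is proper and an isomorphism over $W\setminus U$, that $W'$ is smooth over $k$, and that the divisor $U'$ of $f$ on $W'$ has strict normal crossings. Then
\[
 \bigcup_{x\in U}\calD(x)=\bigcup_{x'\in U'}\deg_k(x')\calN(x'),
\]
where $\calN(x')$ is formed with the multiplicities of $U'$.
\end{cor}

\begin{proof}
An arc of $W$ on which $f$ is nonzero lifts uniquely to $W'$, by the valuative criterion. At $x'\in U'$ the function $f$ is a unit times a monomial in regular parameters, and these parameters can be given arbitrary positive orders along an arc. Now use Proposition~\ref{prop:arcs}.
\end{proof}

\begin{example}
Suppose that near a $k$-point $x$ the special fiber is isomorphic to the curve $v^2(v-u^6)^3=0$ near the origin. Let $a,b,b'$ be the orders of $u$, $v$, $v-u^6$ along an arc. There are three cases: $b=b'\le6a$, or $b>b'=6a$, or $b'>b=6a$. The corresponding orders $2b+3b'$ are the multiples of $5$, the even integers from $32$ on, and the multiples of $3$ from $33$ on. So, for every $R$,
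\[
 \calD(x)=5\NN\cup\{n>30:\gcd(n,6)>1\}.
\]
\end{example}

\subsection{Necessity of the hypotheses}

The condition $d\ge1$ is needed because $\Spec k$ has slices of every degree, while $\calD(\Spec K/K)=\{1\}$. The next example concerns regularity.

\begin{example}\label{ex:conics}
Let $k$ be finite of odd characteristic, and let $\epsilon\in R^\times$ be a nonsquare. For $m\ge1$ define $X_m\subset\PP^2_R$ by
\[
 u^2-\epsilon v^2=\pi^mw^2.
\]
This hypersurface is smooth over $R$ away from one closed point, so it is normal, and $X_1$ is regular. The nonzero values of $u^2-\epsilon v^2$ on $K^2$ have even valuation, and this form is anisotropic. Hence $X_m$ has a $K$-point if and only if $m$ is even. So the generic fibers of $X_m$ and $X_{m+1}$ have different degree sets, although the two models agree modulo $\pi^m$.
\end{example}

Finally, we show that the description by blow ups in \cite{CV} does not extend to finite residue fields.

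\begin{example}\label{ex:finite}
Let $k=\F_q$, let $X\subset\PP^2_R$ be the regular scheme $u^qv-uv^q=\pi w^{q+1}$, and let $x=(0:0:1)\in X_s$. The blow up of $x$ has an exceptional divisor of multiplicity $q+1$. So $q+1$ belongs to the upper bound $\calM(x)$ of \cite[Proposition 3.1]{CV}.

On the other hand, $f=u^qv-uv^q$ has order at least $q+1$ along every arc centered at $x$. Its order is greater than $q+1$ along arcs defined over $\F_q$, because $f$ vanishes on $\F_q^2$. By Proposition~\ref{prop:arcs}, $q+1\notin\calD(x)$.
\end{example}

\section{Degree sets for algebraically closed residue fields}

In this section $k$ is algebraically closed of characteristic $p>0$, and we prove Theorem~\ref{thm:periodic}. By Proposition~\ref{prop:arcs}, $\calD(X_\eta/K)$ is a finite union of sets
\[
 \calS=\{\ord_tf(\gamma):\gamma\in W(k[[t]])\}\cap\NN.
\]
It suffices to prove (1) and (2) of the theorem for one such set. The method, separating tame from wild inertia on an alteration, is in the spirit of the alteration theorems of Gabber and Temkin \cite{Tem}.

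We use de Jong's theorem \cite[Theorem 7.3]{dJ} in the following form. There are a smooth integral variety $W'$, a proper surjective generically finite morphism $W'\to W$, and a finite group $G$ of $W$-automorphisms of $W'$, such that:
\begin{itemize}
\item the extension $k(W')^G/k(W)$ is purely inseparable;
\item the support of $\divv(f)$ on $W'$ has strict normal crossings, and two distinct components in the same $G$-orbit are disjoint.
\end{itemize}
In particular, $k(W')/k(W)$ is normal, and we identify $G$ with its automorphism group.

Let $x'\in W'$ be a closed point with $f(x')=0$, and let $\sigma\in G$ fix $x'$ and have order $m$ prime to $p$. Then $\sigma$ preserves each component of $\divv(f)$ through $x'$. Let $\zeta\in k$ be a primitive $m$-th root of unity. By averaging, we find regular parameters $u_0,\dots,u_d$ at $x'$ such that
\[
 \sigma(u_i)=\zeta^{\alpha_i}u_i,\qquad f=(\text{unit})\cdot\prod_iu_i^{n_i},\qquad n_i\ge0,\quad n_0>0.
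\]
Fix one such choice for each pair $(x',\sigma)$. The lattice $\Lambda=\Z\alpha+m\Z^{d+1}\subset\Z^{d+1}$ does not depend on $\zeta$. Since $\sigma(f)=f$, the linear form $\lambda(b)=\frac1m\sum_in_ib_i$ takes integer values on $\Lambda$. Put
\[
 \calT(x',\sigma)=\lambda(\Lambda\cap\NN^{d+1}).
\]
Only finitely many pairs $(\Lambda,\lambda)$ occur, because $m$ and the $n_i$ are bounded.

\begin{lemma}\label{lem:tame}
The set $\calT(x',\sigma)$ is contained in $\calS$. It is a cofinite subset of $\delta\NN$, where $\delta>0$ generates $\lambda(\Lambda)$.
\end{lemma}

\begin{proof}
Let $b\in\Lambda\cap\NN^{d+1}$, say $b\equiv j\alpha\pmod m$. The homomorphism $\calO_{W',x'}\to k[[s]]$ given by $u_i\mapsto s^{b_i}$ intertwines $\sigma^j$ with $s\mapsto\zeta s$. So it sends $\calO(W)$ into $k[[t]]$, where $t=s^m$. This is an arc of $W$ along which $f$ has order $\lambda(b)$.

Each class in $\delta\Z/n_0\Z$ contains $\lambda(b)$ for some $b\in\Lambda$. Adding a large multiple of $(mn_0,\dots,mn_0)$ makes $b$ positive without changing the class. Adding $(m,0,\dots,0)$ then increases $\lambda(b)$ by $n_0$. So all large members of the class lie in $\calT(x',\sigma)$.
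\end{proof}

\begin{lemma}\label{lem:wild}
If $e\in\calS$, then $p^\nu e\in\calT(x',\sigma)$ for some pair $(x',\sigma)$ and some $\nu\ge0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an arc along which $f$ has order $e$. The field $k((t))$ has infinite transcendence degree over $k$. So we can change $\gamma$ modulo $t^{e+1}$ in such a way that local coordinates of $W$ take algebraically independent values. Then $\gamma$ gives an embedding $k(W)\subset k((t))$.

Let $L$ be a compositum of $k(W')$ and $k((t))$ over $k(W)$. It is a finite normal extension of $k((t))$, totally ramified because $k$ is algebraically closed. Its automorphism group embeds in $G$ by restriction. This group is the semidirect product of a $p$-group with a cyclic group $\langle\sigma\rangle$ of order $m$ prime to $p$. Thus $[L:k((t))]=mp^\nu$ for some $\nu$. By averaging, $L=k((s))$ with $\sigma(s)=\zeta s$ for a primitive $m$-th root of unity $\zeta$.

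By properness, the valuation of $L$ has a center $x'$ on $W'$. This is a closed point, it is fixed by $\sigma$, and $f(x')=0$. The orders $b_i=\ord_s(u_i)$ are finite and positive, and $b_i\equiv\alpha_i\pmod m$ because $\sigma(u_i)=\zeta^{\alpha_i}u_i$. Hence $b\in\Lambda\cap\NN^{d+1}$, and $\lambda(b)=\ord_s(f)/m=p^\nu e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $\delta_1,\dots,\delta_l$ be the finitely many integers $\delta$ of Lemma~\ref{lem:tame}, for all the pairs $(W,f)$ in our finite cover of $X_s$. That lemma gives (1), and Lemma~\ref{lem:wild} gives (2).

Let $p^a$ be the largest power of $p$ dividing some $\delta_j$. By (2), every element of $\calD(X_\eta/K)\cap p^a\NN$ is a multiple of some $\delta_j$. By (1), this set is then cofinite in $\bigcup_j(\delta_j\NN\cap p^a\NN)$.
\end{proof}

\section{Points of given degree over local fields}\label{sec:mass}

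In this section $R$ is complete, $k=\F_q$ and $X_\eta$ is smooth. On a finite extension $L/K$ we use the Haar measure giving $\calO_L$ volume $1$, and the absolute value $|a|_L=|N_{L/K}(a)|_K$ with $|\pi|_K=q^{-1}$. Let $X(L)_x$ be the set of points of $X(L)$ that reduce to $x$. The measure $\mu_L$ is given on $X(L)_x$ by $|\omega|_L$, where $\omega$ is any generator of $\omega_{X/R}$ at $x$.

Let $\calE\subset R^e$ be the set of Eisenstein polynomials of degree $e$. It has volume $(q-1)q^{-e-1}$. For $g\in\calE$ put $L_g=K[t]/(g)$, whose ring of integers is $R[t]/(g)=R[[t]]/(g)$. Serre \cite{Serre} showed that the inseparable $g$ form a null set, and that for each separable totally ramified $L$ of degree $e$,
\begin{equation}\label{eq:serre}
 \frac{\vol\{g\in\calE:L_g\simeq L\}}{\vol(\calE)}=\frac1{q^{c(L)}\,\#\Aut(L/K)}.
\end{equation}

\begin{prop}\label{prop:volume}
Let $x\in X_s(k)$ be a singular point, and let $o_x$ be the number of obstructed jets $\Spec k[t]/(t^e)\to X_s$ centered at $x$. Then
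\[
 \int_{\calE}\mu_{L_g}\bigl(X(L_g)_x\bigr)\,dg=o_x\,q^{-e(d+1)}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hyp}, $\widehat\calO_{X,x}=R[[z_0,\dots,z_d]]/(F)$, where the $z_i$ are \'etale coordinates on $\calW$ vanishing at $x$. Since $x$ is singular on $X_s$, the reduction $\overline F$ has no terms of degree less than $2$. Since $X$ is regular, $F(0)$ then has valuation $1$. The set $X(L)_x$ is the zero set of $F$ in $\mm_L^{d+1}$. By adjunction, $\mu_L$ is the Gelfand--Leray measure $|dz/dF|_L$ on this set.

Let $\calZ\subset R^{e(d+1)}$ be the set of tuples $z(t)=(z_0(t),\dots,z_d(t))$ of polynomials of degree less than $e$ with constant terms in $\pi R$. For each $g\in\calE$, reduction modulo $g$ is a measure preserving bijection $\calZ\to\mm_{L_g}^{d+1}$. Define
\[
 \Phi\colon\calE\times\calZ\to R^e
\]
by sending $(g,z)$ to the remainder of $F(z(t))\in R[[t]]$ on division by $g$. This map is $K$-analytic, since a monomial of degree $n$ in the $z_i(t)$ has remainder divisible by $\pi^{\lfloor n/e\rfloor}$. Let $H=\Phi^{-1}(0)$. We compute the volume of $H$ for the Gelfand--Leray measure $|dg\,dz/d\Phi|_K$ by projecting to each factor.

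The constant term of $F(z(t))$ has valuation $1$. So if $F(z(t))=gu$ with $g\in\calE$, then $u$ is a unit of $R[[t]]$. By Weierstrass preparation, such a $g$ exists if and only if $\overline F(\overline z(t))$ has order exactly $e$, and it is then unique. As in the proof of Proposition~\ref{prop:arcs}, this condition says that $\overline z(t)$ defines an obstructed jet. Thus $H$ projects bijectively onto a union of $o_x$ residue classes modulo $\pi$ in $\calZ$.

At a point of $H$, the derivative $\partial\Phi/\partial g$ is multiplication by $-u$ on $L_g$, and its determinant is a unit. Hence $H$ is a manifold, and the projection to $\calZ$ is a local isomorphism that preserves measure. So $H$ has volume $o_xq^{-e(d+1)}$.

The fiber of $H\to\calE$ over $g$ is $X(L_g)_x$. The derivative $\partial\Phi/\partial z$ is the $L_g$-linear map $L_g^{d+1}\to L_g$ given by the gradient of $F$. It is surjective because $X_\eta$ is smooth, so $H\to\calE$ is a submersion. Where $\partial_iF\ne0$, the induced measure on the fiber has density
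\[
 |N_{L_g/K}(\partial_iF)|_K^{-1}=|\partial_iF|_{L_g}^{-1}
\]
in the coordinates $z_j$ with $j\ne i$. That measure is therefore $\mu_{L_g}$. By Fubini's theorem, the volume of $H$ is the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
For $L/K$ totally ramified, $X(L)$ is the disjoint union of the sets $X(L)_x$ with $x\in X_s(k)$. By \eqref{eq:serre}, the contribution of $x$ to the left side of the formula is the average of $\mu_{L_g}(X(L_g)_x)$ over $g\in\calE$.

If $x$ is smooth, then $\mu_L(X(L)_x)=q^{-d}$ for every $L$, so $x$ contributes $q^{-d}$. If $x$ is singular, Proposition~\ref{prop:volume} shows that it contributes $o_xq^{1-ed}/(q-1)$. The left side is therefore
\[
 q^{-d}\,\#X_s^{\mathrm{sm}}(k)+\frac{q^{1-ed}}{q-1}\sum_{x\text{ singular}}o_x.
\]
By \eqref{eq:count} with $Q=q$, this equals the right side.
\end{proof}

\end{document}
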